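\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\grad}{\operatorname{grad}}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Higher order sectional curvature determines the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For even $p$, Thorpe's $p$-th sectional curvature $K_p$ assigns to a tangent
$p$-plane of a Riemannian $n$-manifold its Gauss--Bonnet integrand. Let
$p\geq4$. We prove that if $n\geq 2p$, the manifold is complete, and $K_p$ is
nonconstant on a dense set of tangent spaces, then every diffeomorphism
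preserving $K_p$ is an isometry. This extends Kulkarni's converse of the theorema
egregium to all orders. In contrast to the case $p=2$, the statement is false
without completeness in every dimension. For $n\geq p+3$ we prove a local
version under a nondegeneracy condition, and we show that a manifold on which
$K_p$ is a nonzero constant has constant sectional curvature.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n$, and let
$p=2k<n$. The sign of the curvature tensor $R$ is chosen so that $R_{ijij}$ is a
sectional curvature. If $E\subset T_mM$ is a $p$-plane with orthonormal basis
$e_1,\dots,e_p$, then the \term{$p$-th sectional curvature} of $E$ is
$$
K_p(E):=\frac1{2^k\,p!}\sum_{\sigma,\tau\in S_p}\sgn\sigma\,\sgn\tau
\prod_{i=1}^kR_{\sigma(2i-1)\,\sigma(2i)\,\tau(2i-1)\,\tau(2i)} .
$$
This is the Gauss--Bonnet integrand at $m$ of the submanifold $\exp_mE$. For
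$p=2$ it is the sectional curvature, and a space of constant curvature $a$ has
$K_p=a^k$. We call $m$ \term{$p$-isotropic} if $K_p$ takes the same value on all
$p$-planes in $T_mM$, and \term{isotropic} if it is $2$-isotropic. A
diffeomorphism $F\colon M\to\widetilde M$ of Riemannian manifolds
\term{preserves} $K_p$ if $\widetilde K_p(F_*E)=K_p(E)$ for all tangent
$p$-planes $E$.

Thorpe~\cite{Thorpe} introduced $K_p$ in 1964 and related it to the Euler and
Pontryagin classes. It is a much coarser quantity than the curvature tensor. For
example, it vanishes identically on the product of a flat space with any
manifold of dimension less than $p$. Thus there are two basic questions about
the information it retains. Does $K_p$ determine the metric? Which manifolds
have constant nonzero $K_p$?

For $p=2$ the first question is answered by a classical theorem of
Kulkarni~\cite{Kulkarni70}: if $n\geq4$ and the nonisotropic points are dense,
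then a diffeomorphism preserving sectional curvature is an isometry.
Yau~\cite{Yau} showed that this fails for $n=3$. Our main result extends
Kulkarni's theorem to all orders. In its statement, $L$ is the \term{Lovelock
tensor} of order $k$, the symmetric $2$-tensor whose value $L(e,e)$ on a unit
vector is the mean of $K_p$ over the $p$-planes in $e^\perp$. For $p=2$ it is a
multiple of the Einstein tensor.

\begin{thm}\label{thm:complete}
Let $p\geq4$ be even, and let $M$ be complete of dimension $n\geq2p$. Assume that
the points which are not $p$-isotropic are dense. Then every diffeomorphism
$F\colon M\to\widetilde M$ preserving $K_p$ is an isometry. The same holds for
$p+3\leq n<2p$ if, in addition, $L\neq0$ on a dense set.
\end{thm}

No completeness is required of $\widetilde M$. The density assumption is needed,
since any diffeomorphism supported in a region of constant curvature preserves
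$K_p$. Kulkarni's theorem is local, so one might expect completeness to be
superfluous. It is not:

\begin{prop}\label{prop:example}
For every even $p\geq4$ and every $n>p$ there are real analytic metrics $g$ and
$\tilde g$ on an $n$-manifold such that $K_p=\widetilde K_p$, no point is
$p$-isotropic, and no nonempty open set with the metric $g$ is isometric to an
open set with the metric $\tilde g$.
\end{prop}

The second question has the following answer.

\begin{thm}\label{thm:constant}
Let $p\geq4$ be even, and suppose that $K_p$ is a nonzero constant on the
$p$-planes in $T_mM$. If $n\geq p+3$, then $m$ is isotropic. If $n=p+2$, then the
Ricci tensor at $m$ is a multiple of the metric.
\end{thm}

The bound $p+3$ in this pointwise statement is optimal for every $p$; see
Remark~\ref{rmk:sharp}. Together with Schur's lemma the theorem gives:

\begin{cor}\label{cor:constant}
A manifold of dimension $n\geq p+3$ with constant $p$-th sectional curvature
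$c\neq0$ has constant sectional curvature. In particular, $c>0$ if $4$ divides
$p$.
\end{cor}

In the examples of Proposition~\ref{prop:example}, each tangent space contains a
hyperplane on which $K_p$ vanishes. In high dimensions this is the only
obstruction to a local theorem.

\begin{thm}\label{thm:local}
Let $p\geq4$ be even and let $M$ be not necessarily complete. Assume that one of
the following holds.
\begin{enumerate}
\item[(a)] $n\geq p+3$, and $L$ is nonsingular on a dense set.
\item[(b)] $n\geq2p+3$, and for a dense set of points $m$ there is no hyperplane
of $T_mM$ on which $K_p$ vanishes identically.
\end{enumerate}
If $F\colon M\to\widetilde M$ preserves $K_p$, then $F^*\tilde g=g$ on the
closure of the set of nonisotropic points.
\end{thm}

If $K_p$ has no zeros, then $L$ is definite. Hence:

\begin{cor}\label{cor:definite}
Let $n\geq p+3$. If $K_p$ is everywhere positive or everywhere negative, and no
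nonempty open subset of $M$ has constant curvature, then every diffeomorphism
preserving $K_p$ is an isometry.
\end{cor}

Some low-dimensional cases remain open. We do not know whether
Theorem~\ref{thm:complete} holds for $n=p+1$ or $n=p+2$, or whether the condition
on $L$ can be dropped for $p+3\leq n<2p$. Corollary~\ref{cor:constant} is false
for $n=p+1$ (Remark~\ref{rmk:critical}), and for $n=p+2$ we only obtain that $M$
is Einstein.

We close by describing what comes from earlier work. The plan of first showing
that $F$ is conformal, and then comparing the second Bianchi identities of the
two metrics, is Kulkarni's~\cite{Kulkarni70,Kulkarni70b}. The higher order
curvature tensors and their conformal behavior were studied by
Kulkarni~\cite{Kulkarni72}, Kowalski~\cite{Kowalski} and Nasu~\cite{Nasu}. We
claim no novelty for Lemmas~\ref{lem:conformal} and~\ref{lem:bianchi}. Nor do we
claim it for the case in which the higher order Weyl tensor, the trace-free part
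of $R^k$, is nonzero on a dense set; there conformal invariance settles the
matter at once. The difficulty is the case in which this tensor vanishes, as it
always does for $n<2p$, because for $k\geq2$ this does not make $M$ conformally
flat.

For constant $K_p$, Thorpe proved a version of Schur's lemma (see
also~\cite{Gray}) and the vanishing of the higher Pontryagin classes. Such
manifolds have continued to be treated as a class in their own right; see
\cite{Labbi05,CLS,Labbi25}. Constancy of $K_p$ is also the conclusion of a recent
rigidity theorem of Fu and Lu~\cite{FuLu}. To our knowledge,
Theorems~\ref{thm:complete}, \ref{thm:constant} and~\ref{thm:local} and
Proposition~\ref{prop:example} are new. The main tool is Lemma~\ref{lem:linear},
which turns the nonlinear equation $R^k=\Omega$ into equations that are linear
in $R$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p=2k\geq4$. We use the calculus of double forms
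(cf.~\cite{Kulkarni72,Labbi05}) with the following conventions. Let $V$ be an
$n$-dimensional Euclidean space with orthonormal basis $e_1,\dots,e_n$, and let
$\bar V=\{\bar w:w\in V\}$ be a second copy of $V$. The algebra of \term{double
forms} is the exterior algebra $\D(V):=\bigwedge(V\oplus\bar V)$, with product
written as juxtaposition. Let $\D^{r,s}$ be the part of degree $r$ in $V$ and
degree $s$ in $\bar V$. Elements of odd total degree anticommute, and elements of
$\D^{q,q}$ commute with everything.

An element $\omega\in\D^{q,q}$ can be written
$$
\omega=\sum_{I,J}\omega_{IJ}\,e_{i_1}\bar e_{j_1}\cdots e_{i_q}\bar e_{j_q},
$$
where $I$ and $J$ are increasing multi-indices. The matrix $(\omega_{IJ})$ defines
an endomorphism of $\bigwedge^qV$. We call $\omega$ \term{symmetric} if this
matrix is symmetric. Equivalently, $\omega$ is fixed by the algebra automorphism
$w\mapsto\bar w$, $\bar w\mapsto-w$. If the $q$-plane $E$ is spanned by the $e_i$
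with $i\in I$, we put $\omega(E):=\omega_{II}$.

A symmetric bilinear form $T$ is identified with $\sum T_{ij}e_i\bar e_j$, and
$T(w)$ denotes the vector $\sum T_{ij}w_je_i$. Thus $g=\sum e_i\bar e_i$ and
$g^q(E)=q!$. The curvature tensor is identified with
$\frac14\sum R_{ijab}\,e_i\bar e_ae_j\bar e_b$, so constant curvature $a$ means
$R=\frac a2g^2$. We write
\begin{equation}\label{eq:Kp}
\Omega:=R^k,\qquad\text{so that}\qquad K_p(E)=\frac{2^k}{p!}\,\Omega(E).
\end{equation}
If $R$ is diagonal in the basis $e_i$, then so is $\Omega$. In that case $K_p$ of
a coordinate $p$-plane is the average, over all pairings of its basis vectors, of
the product of the $k$ sectional curvatures. In general, taking the trace of
$\Omega$ over a hyperplane and polarizing gives
\begin{equation}\label{eq:L}
u\bar w\,g^{n-p-1}\Omega=c_{n,p}\,L(u,w)\,g^n\qquad(u,w\in V)
\end{equation}
with a constant $c_{n,p}>0$.

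For $w\in V$, let $\partial_w$ be the antiderivation of $\D(V)$ with
$\partial_wu=0$ and $\partial_w\bar u=-\langle u,w\rangle$ for $u\in V$. Then
$\partial_wT=T(w)$, and in particular $\partial_wg=w$. The \term{first Bianchi
identity} for $\omega$ is the equation $\sum_ie_i\,\partial_{e_i}\omega=0$. It
holds for $R$, for symmetric bilinear forms, and hence for their products. We
need two standard facts.

\begin{enumerate}
\item[(B)] If $\omega\in\D^{q,q}$ is symmetric, satisfies the first Bianchi
identity, and $\omega(E)=0$ for all $q$-planes $E$, then $\omega=0$
\cite[Prop.~2.1]{Kulkarni72}.
\item[(L)] If $r+s+l\leq\dim V$, then multiplication by $g^l$ is injective on
$\D^{r,s}$. This is the linear hard Lefschetz theorem for the symplectic form $g$
\cite[Prop.~1.2.30]{Huybrechts}.
\end{enumerate}
We use (B) to pass from an equality of functions on the Grassmannian to an
identity between exterior powers, as Howard and Hug~\cite{HH} do for projection
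functions of convex bodies.

On a manifold, $D\omega:=\sum_ie_i\nabla_{e_i}\omega$ is an antiderivation on
fields of double forms. We have $Dg=0$, and the second Bianchi identity reads
$DR=0$. Hence $D\Omega=0$. For a smooth function $f$ with gradient $z$ and
Hessian $H$,
\begin{equation}\label{eq:D}
Df=z,\quad Dz=0,\quad D\bar z=H,\quad D\bigl(\tfrac12|z|^2\bigr)=H(z),\quad
DH=-\partial_zR .
\end{equation}
The last formula is the Ricci identity. The metric $e^{2f}g$ has curvature tensor
$e^{2f}S$, where
\begin{equation}\label{eq:S}
S:=R-gT,\qquad T:=H-z\bar z+\tfrac12|z|^2g
\end{equation}
(cf.~\cite[Thm~1.159]{Besse}). Its $p$-th sectional curvature is therefore
$e^{-pf}\frac{2^k}{p!}S^k(E)$.

\section{Constant higher order curvature}

\subsection{Three lemmas on double forms}

The form $\omega=g^q$ satisfies $g\,\partial_v\omega=q\,v\omega$ for all $v$. The
first two lemmas examine this equation for one vector and for all vectors.

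\begin{lemma}\label{lem:split}
Let $v$ be a unit vector, and put $x:=v\bar v$ and $h:=g-x$. Suppose that
$\omega\in\D^{q,q}$, $q\geq1$, satisfies
\begin{equation}\label{eq:star}
g\,\partial_v\omega=q\,v\omega .
\end{equation}
Write $\omega=A+v\xi+\bar v\eta+xB$ with $A,\xi,\eta,B\in\D(v^\perp)$. Then
$\eta=0$ and $hB=qA$. If $\omega$ is symmetric, then also $\xi=0$.
\end{lemma}

\begin{proof}
Since $\partial_v\omega=-\eta+vB$, equation \eqref{eq:star} reads
$$
-h\eta-x\eta+v\,hB=q\,vA+q\,x\eta .
$$
The coefficients of $x$ and $v$ give $(q+1)\eta=0$ and $hB=qA$. If $\omega$ is
symmetric, then $\xi$ vanishes together with $\eta$.
\end{proof}

\begin{lemma}\label{lem:scalar}
If $\omega\in\D^{q,q}$ satisfies \eqref{eq:star} for all $v\in V$, then $\omega$
is a multiple of $g^q$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis. Lemma~\ref{lem:split} with $v=e_j$ shows that
$\omega_{IJ}=0$ whenever $j\in J\smallsetminus I$. So $(\omega_{IJ})$ is diagonal.
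As the basis was arbitrary, every nonzero decomposable $q$-vector is an
eigenvector of $\omega$. If $I$ and $J$ differ in one index, then $e_I+e_J$ is
decomposable, and hence $\omega_{II}=\omega_{JJ}$. Any two multi-indices are
joined by a chain of such steps, so all diagonal entries are equal.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $P\in\D^{2,2}$, and let $\omega$ be a multiple of $P^k$. Then, for all
$w\in V$,
\begin{equation}\label{eq:linear}
P\,\partial_w\omega=k\,\omega\,\partial_wP,\qquad\text{equivalently}\qquad
\partial_w(P\omega)=(k+1)\,\omega\,\partial_wP .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $\partial_w(P^k)=kP^{k-1}\partial_wP$ by $P$.
\end{proof}

The point of this simple identity is that, for fixed $\omega$, it is linear in
$P$. In particular, it is inherited by the difference of two solutions.

\subsection{Proof of Theorem~\ref{thm:constant}}

By (B), $R^k=cg^p$ with $c\neq0$. Lemma~\ref{lem:linear} with $P=R$ and
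$\omega=g^p$ gives $p\,g^{p-1}wR=k\,g^p\partial_wR$, that is,
$g^p\partial_wR=2w\,g^{p-1}R$. Consequently
$$
g\,\partial_w(g^{p-1}R)=(p-1)\,w\,g^{p-1}R+g^p\partial_wR=(p+1)\,w\,g^{p-1}R
$$
for all $w$. By Lemma~\ref{lem:scalar} with $q=p+1$, there is $a\in\R$ such that
\begin{equation}\label{eq:const}
g^{p-1}\bigl(R-\tfrac a2g^2\bigr)=0 .
\end{equation}
If $n\geq p+3$, then (L) yields $R=\frac a2g^2$. If $n=p+2$, we evaluate
\eqref{eq:const} on a hyperplane $e^\perp$. This shows that the sum of the
sectional curvatures of the coordinate planes in $e^\perp$ does not depend on the
unit vector $e$. That sum is $\frac12\operatorname{scal}-\operatorname{Ric}(e,e)$.
\qed

\begin{remark}\label{rmk:sharp}
Let $n=p+2$, and split $V$ orthogonally into subspaces of dimensions $3$ and
$p-1$, with metrics $g_1$ and $g_2$. The algebraic curvature tensor
$$
R=\tfrac k2\,g_1^2+g_1g_2+g_2^2
$$
does not have constant curvature. Since $g_1^4=0$ and $g_2^p=0$, only the
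monomials $g_1^jg_2^{p-j}$ with $j=1,2,3$ occur in $R^k$. Their coefficients are
$$
k,\qquad \frac{k^2}2+\binom k2,\qquad \frac{k^2(k-1)}2+\binom k3 ,
$$
and these equal $\frac12\binom pj$. Hence $R^k=\frac12g^p$. Every algebraic
curvature tensor occurs at a point of some metric, so the bound $n\geq p+3$ in
Theorem~\ref{thm:constant} cannot be lowered.
\end{remark}

\section{Two metrics with the same $p$-th sectional curvature}

After pulling back by $F$, we may assume that $g$ and $\tilde g$ are metrics on
the same manifold and that $K_p=\widetilde K_p$.

\subsection{Reduction to a conformal change}

\begin{lemma}\label{lem:conformal}
If $m$ is not $p$-isotropic, then $\tilde g$ is a multiple of $g$ at $m$.
\end{lemma}

\begin{proof}
Let $G$ and $\widetilde G$ be the squared norms on $\bigwedge^pT_mM$ induced by
the two metrics. There are quadratic forms $Q,\widetilde Q$ such that
$K_p=Q/G=\widetilde Q/\widetilde G$ on decomposable $p$-vectors. A flag
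$E'\subset E''$ of subspaces of dimensions $p-1$ and $p+1$ determines a pencil of
$p$-planes $E'\subset E\subset E''$. The corresponding $p$-vectors fill a
two-dimensional space $\Pi$, on which $Q\widetilde G=\widetilde QG$. The
restrictions of $G$ and $\widetilde G$ to $\Pi$ are irreducible over $\R$. If they
are not proportional, then $G$ divides $Q$ on $\Pi$, and $K_p$ is constant on the
pencil.

Suppose that $\tilde g$ is not a multiple of $g$. Choose a $g$-orthonormal and
$\tilde g$-orthogonal basis with $\tilde g_{11}\neq\tilde g_{22}$. Let $E'$ be
spanned by $e_3,\dots,e_{p+1}$ and $E''$ by $e_1,\dots,e_{p+1}$. For this flag
the two restrictions are not proportional. Proportionality is a real analytic
condition on the connected manifold of flags, so it fails on a dense set. By
continuity, $K_p$ is constant on every pencil. Any two $p$-planes are joined by a
chain of pencils, so $m$ is $p$-isotropic.
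\end{proof}

For the rest of this section we assume that $\tilde g=e^{2f}g$, and we use the
notation \eqref{eq:S}. By (B), the condition $K_p=\widetilde K_p$ becomes
\begin{equation}\label{eq:main}
S^k=(R-gT)^k=e^{pf}\,\Omega .
\end{equation}

\begin{lemma}\label{lem:bianchi}
The gradient $z$ of $f$ satisfies $g\,\partial_z\Omega=p\,z\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $DT=-\partial_zR+zH+gH(z)$. On the other hand,
$$
\partial_z(gT)=zT+gT(z)
=\bigl(zH+\tfrac12|z|^2zg\bigr)+g\bigl(H(z)-\tfrac12|z|^2z\bigr)=zH+gH(z).
$$
Thus $DT=-\partial_zS$, and $DS=-g\,DT=g\,\partial_zS$. It follows that
$D(S^k)=g\,\partial_z(S^k)$. Now substitute \eqref{eq:main} and use $D\Omega=0$.
\end{proof}

\subsection{Relations at a point where $df\neq0$}\label{sec:relations}

Assume that $n\geq p+3$, and fix a point at which $z\neq0$. Put $v:=z/|z|$,
$x:=v\bar v$ and $h:=g-x$. By Lemmas~\ref{lem:bianchi} and~\ref{lem:split},
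\begin{equation}\label{eq:AB}
\Omega=A+xB,\qquad hB=pA,\qquad A,B\in\D(v^\perp).
\end{equation}
Put $C:=hA$. Since $x^2=0$, we obtain
\begin{equation}\label{eq:gOmega}
g\Omega=C+(p+1)\,xA,\qquad g^2\Omega=\bigl(h+(p+2)x\bigr)C .
\end{equation}
We also decompose
$$
T=tg+U+a\bar v+v\bar a ,
$$
where $t:=T(v,v)$, $a\in v^\perp$, and $U$ is a symmetric bilinear form on
$v^\perp$. The next proposition is the core of the proof.

\begin{prop}\label{prop:relations}
With this notation the following hold.
\begin{enumerate}
\item[(i)] $Ca=0$, and $C\,U(w)=0$ for all $w\in v^\perp$.
\item[(ii)] If $tC\neq0$, then $T=tg$ and $A=ch^p$ with $c\neq0$.
\item[(iii)] If $C=0$, $f\neq0$ and $n\geq2p$, then $\Omega=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:main}, Lemma~\ref{lem:linear} applies with $\omega=\Omega$ to both
$P=R$ and $P=S$. Subtracting, we find that \eqref{eq:linear} holds for $P=gT$ and
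$\omega=\Omega$.

First take $w=v$. Since $g\,\partial_v\Omega=2k\,v\Omega$, the first form of
\eqref{eq:linear} gives $2\,vT\Omega=\Omega\,(vT+gT(v))$. Now
$vT-gT(v)=vU-ha-2xa$, and so
$$
0=(A+xB)(vU-ha-2xa)=v\,AU-Ca-(p+2)\,x\,Aa .
$$
Therefore
\begin{equation}\label{eq:AU}
AU=0\qquad\text{and}\qquad Aa=0 .
\end{equation}
In particular $Ca=0$, and $gU\Omega=0$ by \eqref{eq:gOmega}.

Next let $w\in v^\perp$, and put $u:=U(w)$. Define the weight of a monomial as its
degree in $v$ minus its degree in $\bar v$. The forms $g$, $U$ and $\Omega$ have
weight zero, and $\partial_w$ preserves weights. Taking the part of weight zero
shows that \eqref{eq:linear} also holds for $P=g(tg+U)$. Because $gU\Omega=0$,
the second form of \eqref{eq:linear} becomes
$$
t\,\partial_w(g^2\Omega)=(k+1)\bigl(g\Omega\,(2tw+u)+\Omega\,Uw\bigr).
$$
Here $\Omega U=xBU$ by \eqref{eq:AU}. We insert \eqref{eq:gOmega}, use
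$p+2=2(k+1)$, and separate the terms without $x$ from those with $x$. This gives
\begin{align}
2t\,(wC+h\,\partial_wC)&=(p+2)\,C\,(2tw+u),\label{eq:rel1}\\
2t\,\partial_wC&=(p+1)\,A\,(2tw+u)+BUw .\label{eq:rel2}
\end{align}
Multiply \eqref{eq:rel2} by $h$. As $hBU=pAU=0$, the result is
\begin{equation}\label{eq:rel3}
2t\,h\,\partial_wC=(p+1)\,C\,(2tw+u).
\end{equation}
Subtracting \eqref{eq:rel3} from \eqref{eq:rel1} leaves $Cu=0$. This proves (i).

Suppose that $tC\neq0$. Then \eqref{eq:rel3} says that
$h\,\partial_wC=(p+1)\,wC$ for all $w\in v^\perp$. Lemma~\ref{lem:scalar}, applied
in $v^\perp$, gives $C=ch^{p+1}$ with $c\neq0$. Since $\dim v^\perp\geq p+2$,
part (i) and (L) imply $a=0$ and $U=0$. Equation \eqref{eq:rel2} now reduces to
$(A-ch^p)\,w=0$ for all $w\in v^\perp$. As $p<\dim v^\perp$, this forces $A=ch^p$,
which proves (ii).

Finally, assume the hypotheses of (iii). By \eqref{eq:main},
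$$
(1-e^{pf})\,\Omega=R^k-S^k=gT\sum_{i=0}^{k-1}R^iS^{k-1-i},
$$
so $\Omega$ is divisible by $g$. Taking the part of weight zero, we can write
$\Omega=g(\Sigma_0+x\Sigma_1)$ with $\Sigma_0\in\D^{p-1,p-1}$ and
$\Sigma_1\in\D^{p-2,p-2}$ in $\D(v^\perp)$. Thus $A=h\Sigma_0$ and
$B=\Sigma_0+h\Sigma_1$. From $hB=pA$ we get $h(B-p\Sigma_0)=0$. Since
$\dim v^\perp\geq2p-1$, (L) gives $B=p\Sigma_0$, and therefore
$(p-1)B=p\,h\Sigma_1$. Now $h^2B=pC=0$ implies $h^3\Sigma_1=0$. A second use of
(L) gives $\Sigma_1=0$. Hence $B=0$ and $A=0$.
\end{proof}

\subsection{Isotropic points}

We use the following theorem of Brinkmann~\cite{Brinkmann}; see
also~\cite{Kuhnel}. Suppose that the Hessian of a function $\psi$ is everywhere a
multiple of $g$, and that $d\psi\neq0$ at $m$. Then a neighborhood of $m$ is a
warped product $I\times N$ over an interval, with metric $dr^2+\varphi(r)^2g_N$,
and $\psi$ depends only on $r$.

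\begin{prop}\label{prop:isotropic}
Let $n\geq p+3$. If $df\neq0$ and $tC\neq0$ at $m$, then $m$ is isotropic.
\end{prop}

\begin{proof}
The hypotheses persist near $m$. By Proposition~\ref{prop:relations}(ii), on a
neighborhood of $m$ we have $T=tg$, and $A$ is a nonzero multiple of $h^p$. The
function $\psi:=e^{-f}$ has Hessian $\psi\,(\frac12|z|^2-t)\,g$. So Brinkmann's
theorem applies, and $v$ is the unit vector in the direction of $\pm r$.

Fix a point $y\in N$ with $m\in I\times\{y\}$. Along $I\times\{y\}$ identify
$v^\perp$ isometrically with $T_yN$ by rescaling with $\varphi$. The curvature of
the warped product is
$$
R=\rho+j\,xh,\qquad
\rho:=\varphi^{-2}\bigl(R_N-\tfrac12(\varphi')^2h^2\bigr),\qquad
j:=-\varphi''/\varphi .
$$
Hence $A=\rho^k$ and $B=kj\,h\rho^{k-1}$. Since $hB=pA\neq0$, we have $j\neq0$.
Therefore $(\varphi')^2$ takes infinitely many values on $I$.

It follows that the polynomial $s\mapsto(R_N-\frac s2h^2)^k$ takes values in
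$\R h^p$ for infinitely many $s$. So all its coefficients lie in $\R h^p$. The
coefficient of $s^{k-1}$ gives $h^{p-2}R_N\in\R h^p$. As $\dim N\geq p+2$, (L)
shows that $R_N$ is a multiple of $h^2$. Thus $\rho=\frac\kappa2h^2$ with
$\kappa\neq0$. The relation $hB=pA$ now says $j=\kappa$, and so
$R=\frac\kappa2(h^2+2xh)=\frac\kappa2g^2$.
\end{proof}

\section{The complete case and the nondegenerate case}

\subsection{Proof of Theorem~\ref{thm:complete}}

In both parts of the theorem we have $n\geq p+3$. Let $W$ be the set of points
which are not $p$-isotropic and at which, if $n<2p$, also $L\neq0$. This set is
open and dense. By Lemma~\ref{lem:conformal} and continuity, $\tilde g=e^{2f}g$
on all of $M$, with $f$ smooth.

We claim that $T(z,z)=0$ everywhere. Otherwise there is a nonempty open set on
which $df\neq0$ and $t\neq0$. It contains a point $m\in W$ with $f(m)\neq0$. At
this point $C\neq0$. Indeed, if $n\geq2p$, this follows from
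Proposition~\ref{prop:relations}(iii), because $\Omega\neq0$ on $W$. If $n<2p$,
then $C=0$ would give $L=0$ by \eqref{eq:gOmega} and \eqref{eq:L}. So
Proposition~\ref{prop:isotropic} shows that $m$ is isotropic, and hence
$p$-isotropic. This contradicts $m\in W$ and proves the claim.

Put $r:=e^{-f/2}$. Its Hessian is $-\frac r2(H-\frac12\,df\otimes df)$, so that
$$
\nabla^2r(z,z)=-\tfrac r2\,T(z,z)=0 .
$$
As $\grad r$ is a multiple of $z$, it follows that $|\grad r|$ is constant along
each integral curve $\gamma$ of $\grad r$. By completeness, $\gamma$ is defined on
all of $\R$, and
$$
r(\gamma(s))=r(\gamma(0))+s\,|\grad r(\gamma(0))|^2 .
$$
Since $r$ is positive, $\grad r=0$. Thus $f$ is constant and $T=0$. Now
\eqref{eq:main} reads $\Omega=e^{pf}\Omega$, and since $\Omega\neq0$ on $W$, we
conclude that $f=0$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

Call a point \term{regular} if $u\,g^2\Omega\neq0$ there for every tangent vector
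$u\neq0$. This is an open condition. If $n\geq p+3$ and $u\,g^2\Omega=0$, then
$L(u,\cdot)=0$ by \eqref{eq:L}. If $n\geq2p+3$ and $u\,g^2\Omega=0$, then
$u\Omega=0$ by (L). In that case $\Omega$ is divisible by $u$, and $K_p$ vanishes
on $u^\perp$. So under either (a) or (b) the regular points are dense.

Let $W$ be the open set of points which are regular and nonisotropic. It is dense
in the set of nonisotropic points, so it suffices to prove $\tilde g=g$ on $W$.
On $W$ we have $\Omega\neq0$. By (B) and Theorem~\ref{thm:constant}, no point of
$W$ is $p$-isotropic. Hence $\tilde g=e^{2f}g$ on $W$ by
Lemma~\ref{lem:conformal}.

Suppose that $df\neq0$ somewhere in $W$. Then there is $m\in W$ at which both
$df\neq0$ and $f\neq0$. By \eqref{eq:gOmega} and regularity, $Cu\neq0$ for every
nonzero $u\in v^\perp$. So $C\neq0$, and Proposition~\ref{prop:relations}(i) gives
$a=0$ and $U=0$. Thus $T=tg$. If $t=0$, then \eqref{eq:main} gives $f(m)=0$,
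which is excluded. If $t\neq0$, then $m$ is isotropic by
Proposition~\ref{prop:isotropic}, which is also excluded.

Therefore $df=0$ on $W$. Then $T=0$, and \eqref{eq:main} gives $f=0$. \qed

\medskip

Corollary~\ref{cor:definite} follows from part (a), because by Schur's lemma its
last hypothesis makes the nonisotropic points dense.

\section{Warped products}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $l:=n-k-1$, so that $l\geq k$. For an interval $I\subset(0,\infty)$ consider
on $I\times\mathbb S^l\times\R^k$ the metrics
$$
g=dr^2+r^2g_{\mathbb S^l}+\sum_{i=1}^k\varphi_i(r)^2\,d\xi_i^2,\qquad
\tilde g=r^{-4}g .
$$
The metric $\tilde g$ has the same form as $g$, with $\tilde r=1/r$ and
$\tilde\varphi_i=\varphi_i/r^2$. Put $s:=\log r$ and
$w_i:=d\log\varphi_i/ds$, and let a dot denote $d/ds$.

Let $x$, $q$ and $y_i$ be the double forms given by the summands $dr^2$,
$r^2g_{\mathbb S^l}$ and $\varphi_i^2d\xi_i^2$ of $g$. The first two summands
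form a flat metric, and the warped product formulas give
$$
R=\sum_iy_i\,(a_iq+b_ix)+\sum_{i<j}c_{ij}\,y_iy_j ,
$$
where
$$
a_i=-\frac{w_i}{r^2},\qquad b_i=-\frac{\dot w_i+w_i^2-w_i}{r^2},\qquad
c_{ij}=-\frac{w_iw_j}{r^2}.
$$
Every term of $R$ contains some $y_i$, and $y_i^2=0$. So the terms with $c_{ij}$
do not contribute to $R^k$. If all $w_i$ are nonzero, we obtain
\begin{equation}\label{eq:ex}
R^k=k!\,a_1\cdots a_k\;y_1\cdots y_k\,(q^k+\sigma\,q^{k-1}x),\qquad
\sigma:=\sum_i\Bigl(\frac{\dot w_i}{w_i}+w_i-1\Bigr).
\end{equation}
For $\tilde g$ we have $\tilde s=-s$ and $\tilde w_i=2-w_i$. In the corresponding
orthonormal frame, \eqref{eq:ex} therefore holds for $\tilde g$ with
$$
\tilde a_i=-r^2(2-w_i),\qquad
\tilde\sigma=\sum_i\Bigl(\frac{\dot w_i}{2-w_i}+1-w_i\Bigr).
$$
Thus $K_p=\widetilde K_p$ as soon as $\prod a_i=\prod\tilde a_i$ and
$\sigma=\tilde\sigma$. We write $w_i=1+\tanh\tau_i$. Then
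$w_i/(2-w_i)=e^{2\tau_i}$ and $\dot w_i=w_i(2-w_i)\dot\tau_i$, and the two
conditions become
\begin{equation}\label{eq:ode}
\sum_i\tau_i=ps,\qquad \sum_i(\dot\tau_i-1)\tanh\tau_i=0 .
\end{equation}

For $k=1$ these equations have no solution on an interval. For $k\geq2$, put
$\tau_3=\dots=\tau_k=0$, fix $s_0>0$, and consider the system
$$
\dot\tau_1+\dot\tau_2=p,\qquad
(\dot\tau_1-1)\tanh\tau_1+(\dot\tau_2-1)\tanh\tau_2=0
$$
with $\tau_1(s_0)=ps_0$ and $\tau_2(s_0)=0$. It can be solved for
$\dot\tau_1,\dot\tau_2$ as long as $\tau_1\neq\tau_2$. So it has a real analytic
solution near $s_0$, and this solution satisfies \eqref{eq:ode}. Integrating the
$w_i$ gives the functions $\varphi_i$.

By \eqref{eq:ex}, $K_p$ is nonzero on a plane spanned by the $k$ directions
$\xi_i$ and $k$ directions tangent to the sphere. It vanishes on every $p$-plane
orthogonal to the direction $\xi_1$. Hence no point is $p$-isotropic.

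At $s_0$ we have $\dot\tau_1=1$ and $\dot\tau_2=p-1$. So all sectional curvatures
of $g$ there are $O(e^{-2s_0})$ as $s_0\to\infty$, while
$\tilde a_2=-e^{2s_0}$. Choose $s_0$ large and then $I$ short. Then all sectional
curvatures of $g$ lie in $(-1,1)$, while $\tilde g$ has a sectional curvature less
than $-1$ at every point. Thus no open subsets are isometric.
\end{proof}

\begin{remark}\label{rmk:critical}
Corollary~\ref{cor:constant} fails for $n=p+1$. Examples are the Riemannian
versions of known solutions of Lovelock gravity (cf.~\cite{DGJ}). Let $0<\mu<1$
and $\psi:=(r^p+\mu)^{1/k}$, and for small $r>0$ consider
$$
g=\frac{dr^2}{1-\psi}+(1-\psi)\,d\xi^2+r^2g_{\mathbb S^{p-1}} .
$$
The curvature tensor is diagonal. The $(r,\xi)$-plane, the mixed planes and the
planes tangent to the sphere have curvatures $\psi''/2$, $\psi'/(2r)$ and
$\psi/r^2$, respectively. Averaging over pairings shows that on each coordinate
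hyperplane $K_p$ equals
$$
\frac{(\psi^k)'}{p\,r^{p-1}}=1\qquad\text{or}\qquad
\frac{(\psi^k)''}{p(p-1)\,r^{p-2}}=1 .
$$
So $K_p\equiv1$. As $\psi/r^2>1$, the sectional curvature is not constant.
\end{remark}

\end{document}
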